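\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\e}{\varepsilon}
\newcommand{\1}{\mathbf 1}
\DeclareMathOperator{\dist}{dist}

\title{\bf Cartan's Convergence Theorem\\ for Multiply Superharmonic Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $u$ be the lower envelope of a family of functions that are superharmonic in each of $m$ groups of variables. We ask whether $u$ agrees with its lower semicontinuous regularization outside a set that is polar for the same class of functions. This holds for superharmonic functions by a theorem of Cartan, and for plurisuperharmonic functions by a theorem of Bedford and Taylor. We prove that it holds for $m=2$ and fails for every $m\ge3$. The positive result rests on a bound for the quadratic variation of a Snell envelope under a sublinear expectation. The counterexample also shows that the Bedford--Taylor theorem extends neither to separately plurisubharmonic functions nor to general calibrations with constant coefficients.
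\end{abstract}

\section{Introduction}

On an open subset of $\R^{d_1}\times\dots\times\R^{d_m}$, with all $d_i\ge2$, a lower semicontinuous function is called multiply superharmonic if it is superharmonic in each of the $m$ variables when the others are frozen. Let $u$ be the infimum of a family of such functions that is locally bounded below. Its lower semicontinuous regularization $\hat u$ is again multiply superharmonic. The problem treated here is whether, on bounded sets,
\[
\{u>\hat u\}\subset\{w=+\infty\}\quad\text{for some multiply superharmonic } w .
\]
For $m=1$ this is Cartan's convergence theorem \cite{Ca}. The same question for plurisuperharmonic functions is a problem of Lelong, solved by Bedford and Taylor \cite{BT}.

We answer the question for every $m$ and all dimensions $d_i\ge2$. The inclusion holds when $m=2$. It fails when $m\ge3$, already for a decreasing sequence of bounded continuous functions on a polydisc.

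For $m=2$, a controller runs two Brownian motions with clocks of his choice and tries to hit a compact set. His probability of success is a Snell envelope under a sublinear expectation. Under an optimal law it is a martingale, which must climb to $1$ on success. We bound the quadratic variation due to the first coordinate by differences of means of the envelope over boxes centred at the terminal point. The second side of each box is the remaining displacement of the other coordinate. The boxes are nested, so the differences telescope. The main difficulty is that the Riesz measure in one variable changes as the other variable moves, so that the linear energy estimates are not available. The argument needs the possible displacements of the other coordinate to be totally ordered. With three factors they are only partially ordered, and the counterexample is built from pairs of displacements that cannot be compared.

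The theory of multiply superharmonic functions was developed by Avanissian \cite{Av} and Gowrisankaran \cite{Go}, and its connection with independent Brownian motions by Walsh \cite{Wa}. The closest earlier result is the convergence theorem of Singman \cite{Si} for products of Brelot spaces. There the exceptional set is small in a sense defined through its sections, which does not produce a function $w$ as above. Polar sets for this class were studied further by Jesuraj \cite{Je}. We know of no earlier answer to the question for any $m\ge2$.

The problem is also a test case for the potential theories that Harvey and Lawson attach to calibrations and to convex cones of Hessians \cite{HL1,HL2}. The Bedford--Taylor theorem has been extended to the real and complex $k$-Hessian cones, see \cite{La,Lu,KN}, where there is a Hessian measure with an integration by parts formula. Dinew \cite{Di} discusses obstacles to this approach for other cones. Our results show that the theorem itself can fail, even for a cone defined by three linear inequalities.

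Section 2 collects definitions and classical facts, and Section 3 states the results. The counterexample is constructed in Section 4. The case of two factors, which takes more work, occupies Section 5.

\section{Multiply superharmonic functions and polar sets}

\subsection{Notation and classical facts}

For an open set $\Omega\subset\R^{d_1}\times\dots\times\R^{d_m}$, let $\cS(\Omega)$ be the set of lower semicontinuous, locally integrable functions $u:\Omega\to(-\infty,\infty]$ that satisfy the super mean value inequality in each variable $x_i$. A section of $u$ may be identically $+\infty$, and we still call it superharmonic.

The convolutions of $u\in\cS(\Omega)$ with products of radial mollifiers are smooth and multiply superharmonic, and they increase to $u$. It follows that $\cS(\Omega)$ consists of the superharmonic functions with $\Delta_{x_i}u\le0$ in the sense of distributions for each $i$; see \cite{Av}. Hence, if $u$ is the infimum of a family in $\cS(\Omega)$ that is locally bounded below, then $\hat u\in\cS(\Omega)$ and $u=\hat u$ a.e. By Choquet's lemma, some countable subfamily has the same regularized infimum.

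The word \emph{polar} is reserved for the classical notion in one factor. We use the following facts about one factor, all found in \cite{Do}.
\begin{itemize}
\item[(C1)] A decreasing sequence of nonnegative superharmonic functions converges to a superharmonic function outside a polar set.
\item[(C2)] A bounded superharmonic function has a continuous restriction to the complement of an open set of arbitrarily small capacity. Polar sets are contained in such open sets.
\item[(C3)] Brownian motion started outside a polar set almost surely avoids it. A bounded superharmonic function is continuous along almost every Brownian path.
\end{itemize}

\subsection{Multipolar sets}

\begin{defn}
A set $E$ is \emph{multipolar} if, for every bounded open set $\Omega$, some $w\in\cS(\Omega)$ equals $+\infty$ on $E\cap\Omega$.
\end{defn}

This notion is local. The corresponding fact for pluripolar sets is Josefson's theorem \cite{Jo}, but here it is elementary.

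\begin{lem}\label{local}
Let $E=\bigcup_kE_k$, where $E_k\subset\{w_k=+\infty\}$ for some open set $\Omega_k$ and some $w_k\in\cS(\Omega_k)$. Then $E$ is multipolar.
\end{lem}

\begin{proof}
Let $w\in\cS(B(0,5)\times\Omega')$ be nonnegative, where the ball lies in one factor, and let $R>5$. Denote by $w'$ the Poisson modification of $w(\cdot,y)$ on $\{1<|x|<4\}$. It is multiply superharmonic, and so is $f(y):=w'(x_0,y)$, where $|x_0|=2$. Harnack's inequality gives $w'\le Cf$ on $\{|x|=2\}$. Let $\gamma(|x|)$ be a positive multiple of the Green function of $B(0,R)$ with pole $0$, such that $\gamma(2)-\gamma(3)\ge C$. Define $\tilde w$ as
\[
w'+\gamma(3)f,\qquad \min\{w'+\gamma(3)f,\ \gamma(|x|)f\},\qquad \gamma(|x|)f
\]
on $\{|x|\le2\}$, $\{2\le|x|\le3\}$ and $\{3\le|x|<R\}$, respectively. The formulas agree on the two spheres. So $\tilde w\in\cS(B(0,R)\times\Omega')$ is nonnegative, and $\tilde w\ge w$ for $|x|\le1$.

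Cover each $\Omega_k$ by countably many small products of balls, and apply this construction in each variable in turn. We obtain countably many nonnegative multiply superharmonic functions on a neighborhood of $\overline\Omega$ whose infinity sets cover $E\cap\Omega$. A series with small positive coefficients gives the required function.
\end{proof}

\section{The convergence problem}

Our first result shows that Cartan's theorem fails from three factors on. Indices of coordinates are read modulo $m$.

\begin{thm}[Three or more factors]\label{three}
Let $m\ge3$ and $\e\in(0,1)$, and let $U$ be the product of the balls $B(0,1/4)\subset\R^{d_i}$. There exist a compact set $K\subset U$ that is not multipolar, and a decreasing sequence of continuous functions $u_n\in\cS(U)$ with values in $[0,1]$, whose limit $u$ satisfies
\[
u=1\quad\text{and}\quad \hat u\le\e\qquad\text{on }K .
\]
Each $u_n$ is a finite minimum of finite sums of continuous elements of $\cS(U)$, each summand depending only on a pair $(x_i,x_{i+1})$.
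\end{thm}

With two factors there is no such example, whether or not the functions are continuous.

\begin{thm}[Two factors]\label{two}
Let $m=2$, and let $u$ be the infimum of a family in $\cS(\Omega)$ that is locally bounded below. Then $\{u>\hat u\}$ is multipolar.
\end{thm}

For the next statement we reverse signs. A set is \emph{negligible} for a class of upper semicontinuous functions if it lies in $\{v<v^*\}$, where $v$ is the supremum of a family in the class that is locally bounded above, and $v^*$ is its upper regularization. Recall from \cite{HL1} that a constant $d$-form $\phi$ is a calibration if $\phi\le1$ on oriented unit $d$-planes. The $\phi$-plurisubharmonic functions are those whose Hessian has nonnegative trace on each plane where $\phi=1$.

\begin{cor}\label{cor}
{\rm(i)} Let $d\ge3$, and let $\phi$ be the sum of the volume forms of the factors of $(\R^d)^m$. Then $\phi$ is a calibration. Every set that is negligible for $\phi$-plurisubharmonic functions is locally contained in the $-\infty$ set of such a function if and only if $m\le2$.

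{\rm(ii)} In a polydisc of $\C^2\times\C^2$, consider the upper semicontinuous, locally integrable functions that are plurisubharmonic in each of the two variables. Some compact set is negligible for this class but is not locally contained in the $-\infty$ set of a member of the class.
\end{cor}

The case $m=2$ of (i) is the double point geometry of \cite[Example 1.11]{HL1}. We deduce the corollary at once.

\begin{proof}[Proof of Corollary \ref{cor}]
(i) Given a $d$-plane, let $A_i$ be the restriction to it of the quadratic form $|x_i|^2$, and put $t_i=\operatorname{tr}A_i/d$. Then $\sum t_i=1$, and the value of $\phi$ on the plane is at most $\sum(\det A_i)^{1/2}\le\sum t_i^{d/2}\le1$. Equality holds only for the $m$ factors. Thus the $\phi$-plurisubharmonic functions are the elements of $-\cS$, and the two theorems apply, together with Lemma \ref{local}.

(ii) Take $m=4$ and $d_i=2$ in Theorem \ref{three}, and group the variables as $(x_1,x_3)$ and $(x_2,x_4)$. Each summand in $u_n$ depends on at most one complex variable from each group, so $-u_n$ belongs to the class. The class is contained in $-\cS$, and Lemma \ref{local} completes the proof.
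\end{proof}

\section{Three or more factors}

This section proves Theorem \ref{three}. In a factor $\R^d$, put $g(r)=r^{2-d}$ if $d\ge3$ and $g(r)=\log(1/r)$ if $d=2$. Potentials are taken with the kernel $g(|x-x'|)$, which is positive on $B(0,1/4)^2$. We index closed balls by the value of the kernel:
\[
B[c,t]:=\{x:\ g(|x-c|)\ge t\}.
\]
Set $q:=2^{1+\max d_i}$, so that $2g(s)\le q\,g(2s)$ for $s\le1/4$.

\subsection{Interlaced clouds of small balls}

We use the familiar homogenization of many small balls, as in \cite{RT}, with several lattices at once.

\begin{lem}\label{cloud}
There is $c_0>0$, depending only on the dimensions, with the following property. Let $B[c,t]\subset B(0,1/4)$, $\delta\in(0,1)$, $\Theta\ge1$ and $N\in\mathbb N$. Then there exist $T>t$, a finite set $\cC$ split into nonempty \emph{colours} $\cC_1,\dots,\cC_N$, and continuous nonnegative functions $p$ and $(f_z)_{z\in\cC}$ on $B(0,1/4)$, such that:

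{\rm(i)} $B[z,T]\subset B[c,t]\setminus B[c,qt]$ for all $z\in\cC$.

{\rm(ii)} The function $p+\sum_{z\in\cC'}f_z$ is superharmonic for every subset $\cC'$, possibly empty, of one colour. Moreover $p\le\delta$ and $\sum_{z\in\cC}f_z\le3$. On $B[z,T]$ we have $f_z\ge1$ and $\sum_{z'\ne z}f_{z'}\le\delta$.

{\rm(iii)} Let $A$ be the union of the balls $B[z,\Theta T]$ over all $z$ in $k\ge1$ given colours, and let $\kappa=c_0k\delta/\Theta$. Every nonnegative superharmonic function $v$ on the interior of $B[c,t]$ satisfies
\[
v\ge\frac{\kappa}{1+\kappa}\,\inf_Av\qquad\text{on }B[c,qt].
\]
\end{lem}

\begin{proof}
Define $s$ by $g(s)=qt$, so that $g(2s)\ge2t$. Let $\lambda$ be normalized Lebesgue measure on $D=\{s<|x-c|<2s\}$. Its potential equals a constant $\gamma\ge2t$ on $B[c,qt]$ and is at most $\gamma$ elsewhere. Put $C_d=2^{d+1}/|B(0,1)|$ and $\theta=\delta/(C_d\gamma)$. Let $p$ be the potential of $C_d\theta\lambda$, so that $p\le\delta$.

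For small $\eta>0$, let $\cC_j$ consist of the points $z\in\eta(\mathbb Z^d+je_1/N)$ with $B(z,\eta/2)\subset D$, and put $T=|D|/(\theta\eta^d)$. Let $k_z$ be the potential of the uniform probability on $B(z,\eta/2)$, and set
\[
f_z:=\frac2T\big(\min\{T,g(|\cdot-z|)\}-k_z\big).
\]
As $\eta\to0$, both $\sup k_z$ and $g(\eta/2N)$ are $o(T)$. Hence, for small $\eta$, (i) holds, $0\le f_z\le2$, and $f_z\ge1$ on $B[z,T]$. Also $f_z$ vanishes outside $B(z,\eta/2)$ and is $o(1)$ outside $B(z,\eta/2N)\supset B[z,T]$. The balls $B(z,\eta/2N)$ are pairwise disjoint, and so are the balls $B(z,\eta/2)$ of one colour. This gives the bounds in (ii). The function $2k_z/T$ is the potential of the restriction of $C_d\theta\lambda$ to $B(z,\eta/2)$, which gives the superharmonicity.

For (iii), let $\mu$ put mass $1/(\Theta T)$ uniformly on the boundary of each ball of $A$. Let $\bar\mu$ spread the same masses uniformly over the balls $B(z,\eta/2)$. Write $G$ for the Green operator of the interior of $B[c,t]$. As above, $0\le G\mu-G\bar\mu\le1+o(1)$. The measures $\bar\mu$ have bounded densities and converge weakly to $k\theta\lambda/\Theta$, so their Green potentials converge uniformly. The limit attains its maximum
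\[
\kappa'=k\theta(\gamma-t)/\Theta\ge k\delta/(2C_d\Theta)
\]
at every point of $B[c,qt]$. By the minimum principle, $v\ge(\inf_Av)\,G\mu/\sup G\mu$. On $B[c,qt]$ the last ratio is at least $\kappa'/(1+\kappa')-o(1)$. So any $c_0<\min_i1/(2C_{d_i})$ will do.
\end{proof}

For each set of data we fix one such family, and call it the \emph{cloud in $B[c,t]$ with parameters $(\delta,\Theta,N)$}. The number $T$ is its \emph{depth}.

\subsection{Construction of the compact set}

Put $L_0=N_0=1$. For $n\ge1$ define
\[
\delta_n=2^{-n}\e/12,\qquad \kappa_n=c_0\delta_n/q,\qquad \lambda_n=q/\delta_n,\qquad \Lambda_n=\lambda_n^{L_n+1},
\]
where the integer $L_n$ is chosen so that $(1+\kappa_n)^{-L_n}\le\delta_n$. Then put $\Theta_n=\Lambda_{n+m}^{L_{n+m-1}}$ for $n>-m$. For $n\ge1$, choose an integer $N_n$ with $c_0N_n\delta_{n+1}/\Theta_n\ge1/\delta_n$.

A \emph{history} is a sequence $(l_n,b_n,c_n)_{n\ge1}$ produced by the following choices. The points $b_n$ and $c_n$ lie in the factor of index $n$ modulo $m$. For $-m<n\le0$, put $c_n=0$ and fix $T_n$ with $B[0,T_n]\subset B(0,1/4)$. Put $l_0=1$, and give $c_0$ the colour $1$. At step $n\ge1$:
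\begin{enumerate}
\item Choose $l_n\in\{1,\dots,L_n\}$, and put $t_n=t_n(l_n)$, where
\begin{equation}\label{tn}
t_n(l):=T_{n-m}\,\Lambda_n^{L_{n-1}-l_{n-1}}\,\lambda_n^{l}.
\end{equation}
\item Take the cloud in $B[c_{n-m},t_n]$ with parameters $(\delta_n,q,N_{n-1})$, and call its depth $T_n'$. Choose a point $b_n$ of this cloud \emph{with the same colour as $c_{n-1}$}.
\item Take the cloud in $B[b_n,T_n']$ with parameters $(\delta_{n+1},\Theta_n,N_n)$, and call its depth $T_n$. Choose any point $c_n$ of this cloud.
\end{enumerate}
By \eqref{tn}, a larger label $l_n$ means a smaller displacement of $x_n$ and a larger displacement of $x_{n+1}$.

The \emph{box} and the \emph{core} of generation $n$ are
\[
\prod_{n-m<k\le n}B[c_k,T_k]\qquad\text{and}\qquad\prod_{n-m<k\le n}B[c_k,\Theta_kT_k].
\]
There are finitely many of each. Along a history the boxes decrease to a single point $\xi$, since $T_n\ge2T_{n-m}$. This point satisfies
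\begin{equation}\label{nest}
\xi_n\in B[c_n,T_n]\subset B[b_n,T'_n]\subset B[c_{n-m},t_n]\setminus B[c_{n-m},qt_n],\qquad n\ge1 .
\end{equation}
Let $K$ be the set of all such points. By K\"onig's lemma, $K$ is the intersection over $n$ of the unions of the boxes of generation $n$. In particular it is compact.

\subsection{Proof of Theorem \ref{three}}

\noindent\emph{Step 1. The set $K$ is not multipolar.} Suppose that $w\in\cS(U)$ is infinite on $K$. We may assume $w\ge0$ on the box of generation $0$. Let $\iota_n$ be the infimum of $w$ over all cores of generation $n$. It is finite because cores have interior points, and $\iota_n\to\infty$ by lower semicontinuity. We obtain a contradiction by showing that
\begin{equation}\label{iota}
\iota_{n-1}\ge(1-\delta_n)^2\iota_n .
\end{equation}
Fix a history up to step $n-1$. Freeze all coordinates but $x_n$ at a point of its core, and call the resulting function $v$. Then $v\ge\iota_n$ on $B[c_n,\Theta_nT_n]$ for every admissible choice at step $n$. By Lemma \ref{cloud}(iii) with all $N_n$ colours,
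\[
v\ge\gamma:=(1-\delta_n)\iota_n\quad\text{on }B[b_n,qT_n']
\]
for every admissible $(l_n,b_n)$. Let $e_l$ be the supremum of $(\gamma-v)^+$ on $B[c_{n-m},t_n(l)]$. For $l\le L_n$, apply Lemma \ref{cloud}(iii) on this ball, with one colour, to $e_l-(\gamma-v)^+$. Since $\lambda_n\ge q$, this gives $e_{l+1}\le e_l/(1+\kappa_n)$. Therefore $e_{L_n+1}\le\delta_n\gamma$. As $t_n(L_n+1)\le\Theta_{n-m}T_{n-m}$, \eqref{iota} follows.

\medskip\noindent\emph{Step 2. Majorants that are small at a given point.} Fix a history, with limit $\xi$, and define
\[
\phi_n(x):=\min\Big\{1,\ \frac{g(|x_n-c_{n-m}|)}{\lambda_nt_n}\Big\}.
\]
By \eqref{nest}, $\phi_n(\xi)\le\delta_n$. Let $p,f_z$ be the functions of the cloud from which $c_{n-1}$ was chosen, viewed as functions of $x_{n-1}$. Let $\tilde p,\tilde f_z$ be those of the cloud from which $b_n$ was chosen, viewed as functions of $x_n$. Write $F_k$ and $\tilde F_k$ for the sums of $f_z$ and $\tilde f_z$ over colour $k$, and let $j$ be the common colour of $c_{n-1}$ and $b_n$. Put
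\[
\psi_n:=\big(p+F_j-f_{c_{n-1}}\big)+\big(\tilde p+\tilde F_j-\tilde f_{b_n}\big)+\Big(3p+3\tilde p+\sum_{k\ne j}F_k\tilde F_k\Big).
\]
For $n=1$ we keep only the second bracket. Sums of products are also the device in Wiegerinck's example \cite{Wi}.

Each bracket is continuous, nonnegative and multiply superharmonic. For the third, superharmonicity in $x_{n-1}$ follows from Lemma \ref{cloud}(ii) and the identity
\[
3p+\sum_{k\ne j}F_k\tilde F_k=\sum_{k\ne j}\tilde F_k\,(p+F_k)+\Big(3-\sum_{k\ne j}\tilde F_k\Big)p,
\]
and the variable $x_n$ is symmetric. Lemma \ref{cloud}(ii) also gives $\psi_n(\xi)\le11\delta_n$.

Consider a second history, marked by bars, with limit $\bar\xi$. Let $n$ be the first index with $(\bar c_{n-1},\bar l_n,\bar b_n)\ne(c_{n-1},l_n,b_n)$. We claim that
\begin{equation}\label{cover}
(\phi_n+\phi_{n+1}+\psi_n)(\bar\xi)\ge1 .
\end{equation}
The two histories share $l_{n-1}$, $b_{n-1}$, and all $(c_k,T_k)$ with $k\le n-2$. Because $m\ge3$, this covers both $k=n-m$ and $k=n+1-m$.

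\emph{Case 1: $\bar l_n>l_n$.} Then $\bar t_n\ge\lambda_nt_n$, so $\phi_n(\bar\xi)=1$.

\emph{Case 2: $\bar l_n<l_n$.} Then $\bar t_{n+1}/t_{n+1}\ge\Lambda_{n+1}\lambda_{n+1}^{-L_{n+1}}=\lambda_{n+1}$, so $\phi_{n+1}(\bar\xi)=1$.

\emph{Case 3: $\bar l_n=l_n$.} Then $\bar c_{n-1}$ and $\bar b_n$ lie in the two clouds used for $\psi_n$, and have a common colour $k$. If $k\ne j$, the third bracket is at least $1$ at $\bar\xi$. If $k=j$, then $\bar c_{n-1}\ne c_{n-1}$ or $\bar b_n\ne b_n$, and the first or second bracket is at least $1$. This proves \eqref{cover}.

\medskip\noindent\emph{Step 3. Conclusion.} Let $\mathcal U$ be the set of functions of the form described in the theorem that take values in $[0,1]$ and equal $1$ on $K$. It is stable under minima and its elements are continuous. Hence $u:=\inf\mathcal U$ is the limit of a decreasing sequence in $\mathcal U$.

For $\xi$ as in Step 2, put $v=\sum_n(\phi_n+\psi_n)$, so that $v(\xi)\le\e$. Let $\eta>0$. If $k$ is large, then $\eta g(|x_1-\xi_1|)\ge1$ at the limit of any history that agrees with the given one up to step $k$. By \eqref{cover},
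\[
\min\Big\{1,\ \min\{1,\eta g(|x_1-\xi_1|)\}+\sum_{n\le k+2}(\phi_n+\psi_n)\Big\}\in\mathcal U .
\]
Letting $\eta\to0$ gives $u\le v$ on $\{x_1\ne\xi_1\}$. Taking means over small balls centred at $\xi$, we get $\hat u(\xi)\le v(\xi)\le\e$. \qed

\section{Two factors}

This section proves Theorem \ref{two}. We write $z=(x,y)$, and $U=U_1\times U_2$ is now the product of the unit balls. The constant $C$ depends only on $d_1,d_2$ and may change from one occurrence to the next. We fix $\delta\in(0,1/4)$, small in terms of these constants.

Let $U_*=\{|x|,|y|<10^{-3}\}$, and let $G_i(|\cdot|)$ be the Green function of $U_i$ with pole $0$. Choose $r_0<10^{-3}$ so small that
\begin{equation}\label{barrier}
\kappa(z):=\min\Big\{1,\frac{G_1(|x|)}{G_1(r_0)},\frac{G_2(|y|)}{G_2(r_0)}\Big\}\le\delta\quad\text{outside }U_*,
\end{equation}
and put $U_0=\{|x|,|y|<r_0\}$. We denote by $M_{a,b}f(z)$ the mean of $f$ over $B(x,a)\times B(y,b)$, a ball of radius $0$ being a point. For $f\in\cS(U)$ this mean is nonincreasing in $a$ and in $b$.

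\subsection{The nonlinear Snell envelope}

Let $\cP_z$ be the set of laws of continuous martingales $Z=(X,Y)$, started at $z$, whose covariation matrix has the form
\[
\langle Z\rangle_t=\operatorname{diag}\big(s_tI_{d_1},\,(t-s_t)I_{d_2}\big).
\]
We call $s$ the \emph{clock} of $X$. The density of $\langle Z\rangle$ is confined to a compact convex set, so $\cP_z$ is weakly compact. These families are stable under conditioning and concatenation. By Knight's theorem \cite[Chapter V]{RY}, on an extension of the space, $X_t=W^1(s_t)$ and $Y_t=W^2(t-s_t)$ for independent Brownian motions $W^1,W^2$.

The exit time $\zeta$ from $U$ satisfies $\E\zeta\le1$. We stop $Z$ and $s$ at $\zeta$, and give all functions the value $0$ on $\partial U$. For nonnegative $f\in\cS(U)$, the process $f(Z)$ satisfies the supermartingale inequality at stopping times. Indeed, It\^o's formula gives this for the mollifications of $f$, up to exit times from compact sets, and one passes to the limit. The inequality extends to decreasing limits of bounded nonnegative functions in $\cS(U)$. The other supermartingale assertions below are obtained by the same two limits.

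For an open set $G\subset U_0$ and a compact set $K\subset U_0$, define
\[
v_G(z):=\sup_{\P\in\cP_z}\P(Z\text{ hits }G),\qquad h_K(z):=\sup_{\P\in\cP_z}\P(Z\text{ hits }K).
\]
Thus $h_K$ is the Snell envelope of $\1_K(Z)$ under the sublinear expectation $\sup_\P\E^\P$. If compact sets $K_n$ exhaust $G$, then $h_{K_n}\uparrow v_G$.

The martingale property of nonlinear Snell envelopes was proved by Ekren, Touzi and Zhang \cite{ETZ}, for rewards satisfying a uniform continuity condition, by taking a weak limit of nearly optimal laws. Our reward is only upper semicontinuous, so we carry out that technique directly.

\begin{lem}\label{snell}
{\rm(i)} $v_G$ is the smallest nonnegative element of $\cS(U)$ that is at least $1$ on $G$. In particular $v_G\le\kappa$.

{\rm(ii)} If $G_n$ is the $1/n$-neighborhood of $K$ in $U_0$, then $v_{G_n}\downarrow h_K$, and the supremum defining $h_K(z)$ is attained.

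{\rm(iii)} Let $\P$ attain it, stop $Z$ and $s$ on hitting $K$, and put $S=\{Z_\infty\in K\}$. Then $H=h_K(Z)$ is a continuous martingale with $H_\infty=\1_S$, and
\[
dH=\alpha\cdot dX+\alpha'\cdot dY
\]
for some predictable $\alpha,\alpha'$.
\end{lem}

\begin{proof}
(i) The set of paths that enter $G$ before leaving $U$ is open. So its probability under the translate by $z$ of a fixed law in $\cP_0$ is lower semicontinuous in $z$. Hence $v_G$ is lower semicontinuous and is a supremum over the translates of countably many laws. Nearly optimal laws can thus be chosen measurably in $z$. Running one coordinate until it reaches a sphere, and continuing with such a law, gives the mean value inequality. Minimality follows by optional stopping at the hitting times of compact subsets of $G$.

(ii) Put $h=\lim v_{G_n}\ge h_K$. Take laws that are $1/n$-optimal for $v_{G_n}(z)$, and let $\P$ be a weak limit point. The set of paths that reach $\overline{G_k}$ by time $L$ without leaving $\overline U$ is closed. Its $\P$-probability is therefore at least $h(z)-1/L$. Let $k\to\infty$ and then $L\to\infty$. A Brownian motion that touches a sphere leaves the closed ball at once, so $\P(Z\text{ hits }K\text{ before }\zeta)\ge h(z)$.

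(iii) By (ii), $H$ satisfies the supermartingale inequality at stopping times. Also $H_\infty=\1_S$ and $H_0=\P(S)$. Hence $H_\tau=\P(S\,|\,\mathcal F_\tau)$ for every stopping time $\tau$.

Let $\sigma$ be the exit time from a compact subset of $U$. There are mollifications $f_k$ of the functions $v_{G_n}$ with $f_k(z)\to H_0$ and $f_k(Z_\sigma)\to H_\sigma$ in $L^1$. The drift of $f_k(Z)$ is nonincreasing and its expectation tends to $0$. Thus $\int_0^\sigma\nabla f_k(Z)\cdot dZ\to H_\sigma-H_0$ in $L^1$. It\^o's formula for $(1-f_k)^2$ shows that these integrals are bounded in $L^2$. Stochastic integrals form a closed subspace of $L^2$, so the limit is one of them. By the optional section theorem, $H-H_0$ is indistinguishable from this integral up to time $\sigma$. Continuity at $\zeta$ follows from $h_K\le\kappa$.
\end{proof}

\subsection{Continuity of the capacity along open sets}

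Let $\pi$ be normalized Lebesgue measure on $\{1/4<|x|,|y|<1/2\}$. For $E\subset U_0$, put
\[
c(E):=\inf\Big\{\int v_G\,d\pi:\ E\subset G\subset U_0,\ G\text{ open}\Big\}.
\]
If $c(E)=0$, then a sum $\sum v_{G_n}$ belongs to $\cS(U)$ and is infinite on $E$. The classical proof that capacity is continuous along increasing sequences uses Cartan's theorem or strong subadditivity, and we have neither. The following special case will suffice.

\begin{lem}\label{exhaust}
Let $E\subset\bigcup_kV_k\subset U_0$, where the $V_k$ are open and $\overline{V_k}\subset V_{k+1}$. Then $c(E)=\lim_kc(E\cap V_k)$.
\end{lem}

\begin{proof}
Let $\cP_\pi$ denote the laws as above with $Z_0$ distributed according to $\pi$, and set
\[
\|f\|:=\int|f|\,d\pi+\sup_{\P\in\cP_\pi}\E^\P\int_0^\zeta|f(Z_t)|\,dt .
\]

\emph{Step 1.} Let $f_n\in\cS(U)$ be a monotone sequence with $0\le f_n\le\kappa$ and limit $f$. We show that $\|f_n-\hat f\|\to0$. If $\zeta_i$ is the exit time of $W^i$ from $U_i$, then
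\[
\E^\P\int_0^\zeta|f_n-\hat f|(Z_t)\,ds_t\le\E\int_0^{\zeta_1}\sup_{v\le\zeta_2}|f_n-\hat f|(W^1_u,W^2_v)\,du,
\]
and the right side does not depend on $\P$. For a.e.\ $x$, (C1) gives $f_n(x,\cdot)\to\hat f(x,\cdot)$ outside a polar set. By (C3) and Dini's theorem, the convergence is uniform along $W^2$ on $[0,\zeta_2]$. So the right side tends to $0$. The integral against $dt-ds_t$ is symmetric.

\emph{Step 2.} Fix $k$, and put $2\varrho=\dist(V_k,V_{k+1}^c)$. Let $f,f'\in\cS(U)$ take values in $[0,1]$. Let $G\subset U_0$ be open, with $f'=1$ on $G\cap V_{k+1}$ and $f=1$ on $G\setminus V_k$. We show that
\begin{equation}\label{glue}
c(G)\le\int f\,d\pi+\tau^{-1}\|f-f'\|+C\tau\varrho^{-4},\qquad 0<\tau\le1 .
\end{equation}
Given $\P\in\cP_\pi$, put $t_0=0$ and choose deterministic times $t_i\in((i-1)\tau,i\tau]$ with
\[
\sum_{i\ge0}\E|f-f'|(Z_{t_i})\le\tau^{-1}\|f-f'\|.
\]
On $[t_i,t_{i+1})$, let $F=f'(Z)$ if $\dist(Z_{t_i},V_k)\le\varrho$, and $F=f(Z)$ otherwise. At any stopping time, the expectation of $F$ is at most the sum of the first two terms in \eqref{glue}. By the fourth moment inequality, outside an event of probability $C\tau\varrho^{-4}$ the process $Z$ moves by less than $\varrho$ on every interval. In that case $F_t=1$ whenever $Z_t\in G$. Stopping on compact subsets of $G$ and taking the supremum over $\P$ gives \eqref{glue}.

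\emph{Step 3.} Write $\gamma(E)=\lim_jc(E\cap V_j)$. We claim that for every $k$ and $\e>0$ there is an open set $A$ with
\[
E\cap V_k\subset A\subset V_k\qquad\text{and}\qquad\gamma(E\cup A)\le\gamma(E)+\e .
\]
Let $R_j$ be the regularized infimum of $v_G$ over the open sets $G\supset E\cap V_j$. The $R_j$ increase to a limit $R$. By Choquet's lemma, each $R_j$ is the regularized limit of a decreasing sequence of such functions $v_G$, and $\int R_j\,d\pi=c(E\cap V_j)$.

Given $\eta>0$, Step 1 provides $i\ge k+2$ with $\|R_j-R\|\le\eta$ for $j\ge i$. It also provides open sets $G_j\supset E\cap V_j$ with $\|v_{G_j}-R_j\|\le\eta$. Put $A=G_i\cap V_k$. For $j\ge i$, the open set
\[
G=A\cup(G_j\cap G_i)\cup(G_j\setminus\overline{V_{k+1}})
\]
contains $(E\cup A)\cap V_j$. By \eqref{glue} with $f=v_{G_j}$ and $f'=v_{G_i}$,
\[
c(G)\le\gamma(E)+\eta+4\eta/\tau+C\tau\varrho^{-4}.
\]
Choosing first $\tau$ and then $\eta$ proves the claim.

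Apply the claim for $k=1,2,\dots$ with errors $2^{-k}\e$, adding the set $A=A_k$ to $E$ each time. The open sets $A_k$ increase, their union contains $E$, and $c(A_k)\le\gamma(E)+\e$. Since $v_{A_k}\uparrow v_{\bigcup A_k}$, we get $c(E)\le\gamma(E)+\e$.
\end{proof}

\subsection{Proof of Theorem \ref{two}}

The theorem rests on the following estimate, which is established in Subsections \ref{onelaw} and \ref{qv}.

\begin{prop}\label{core}
Let $K\subset O\subset U_0$, with $K$ compact and $O$ open. Let $r>0$ be such that $\max\{|x-x'|,|y-y'|\}\ge r$ for all $z\in K$ and $z'\notin O$. If
\[
M_{r,0}\hat h_K\le\delta\quad\text{and}\quad M_{0,r}\hat h_K\le\delta\qquad\text{on }K,
\]
then $h_K\le\frac23v_O$, $\pi$-a.e.
\end{prop}

\begin{proof}[Proof of Theorem \ref{two}]
\emph{Step 1.} We begin with the usual localization. By Choquet's lemma we may assume that $u$ is the limit of a decreasing sequence $u_n\in\cS(\Omega)$. If $u(z)>\hat u(z)$, there are rationals $p<p'<u(z)$ with $p<\hat u(z)<p+\frac\delta2(p'-p)$, and $\hat u>p$ near $z$. Replace $u_n$ by $\min\{1,(u_n-p)/(p'-p)\}$, and apply a rational translation and dilation. By Lemma \ref{local}, it is enough to prove $c(E)=0$ in the following situation. The functions $u_n\in\cS(U)$ decrease to $u$ and take values in $[0,1]$. Each $u_n$ equals $1$ on an open set $O_n\supset E$. Finally, $E\subset U_0$ and $\hat u\le\delta/2$ on $E$.

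\emph{Step 2.} Let $V$ and $O$ be open with $\overline V\subset O\subset U_0$. We show that $c(E\cap V)\le\frac23c(O)$. Choose $r>0$ that satisfies the distance condition of Proposition \ref{core} for $\overline V$, and let $\e>0$.

The functions $M_{r,0}u_n$ and $M_{r,0}\hat u$ are superharmonic in $y$ and uniformly Lipschitz in $x$. Apply (C1) and (C2) for a countable dense set of values of $x$, and then argue symmetrically for $M_{0,r}$. We obtain open sets $\omega_1,\omega_2$ of small capacity such that
\[
\omega:=\{z\in U_0:\ x\in\omega_1\text{ or }y\in\omega_2\}
\]
has $c(\omega)\le\e$, and the following holds on $\overline V\setminus\omega$. All these means are continuous there, and those of $u_n$ decrease to those of $\hat u$. By Dini's theorem the convergence is uniform. So for large $n$ the open set
\[
O':=V\cap O_n\cap\big(\omega\cup\{M_{r,0}u_n<\delta,\ M_{0,r}u_n<\delta\}\big)
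\]
contains $E\cap V$. If $K'\subset O'$ is compact, then $K=K'\setminus\omega$ has $h_K\le u_n$ and satisfies the hypotheses of Proposition \ref{core}. Thus $h_{K'}\le\frac23v_O+v_\omega$, $\pi$-a.e. Exhausting $O'$ by compact sets gives $c(E\cap V)\le\frac23c(O)+\e$.

\emph{Step 3.} By Step 2 and Lemma \ref{exhaust}, $c(E)\le\frac23c(O)$ for every open $O$ with $E\subset O\subset U_0$. Hence $c(E)\le\frac23c(E)$, and $c(E)=0$.
\end{proof}

\subsection{Estimates for one optimal law}\label{onelaw}

From now on $K,O,r$ are as in Proposition \ref{core}, $h=h_K$ and $d=d_1$. The hypothesis gives
\begin{equation}\label{small}
M_{a,b}\hat h(z')\le\delta\quad\text{if } z'\in K,\text{ and } |x-x'|\le a\le\tfrac12,\ |y-y'|\le b\le\tfrac12\text{ for some }z\notin O .
\end{equation}
Apply (C1) to $y\mapsto\int_Bv_{G_n}(x,y)\,dx$ for all rational balls $B\subset U_1$, and then apply it in the variable $x$. We find a polar set $\Sigma\subset U_2$ such that, for $y\notin\Sigma$, $h(\cdot,y)=\hat h(\cdot,y)$ outside a polar set. For such $y$, we may replace $h$ by $\hat h$ in all the averages in $x$ used below. Let
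\[
\nu_y:=-\tfrac12\Delta_x\hat h(\cdot,y),\qquad N_\ell(z):=\ell^{2-d}\nu_y(B(x,\ell)).
\]
The scale $\ell$ ranges over $\D=\{2^{-j}:j\ge7\}$, whose largest element is $\ell_0=2^{-7}$.

In this subsection we fix $z\in U_*\setminus O$ with $y\notin\Sigma$, and a law $\Q$ that attains $h(z)$. The process is stopped on $K$, and $Y$ avoids $\Sigma$. Define
\begin{gather*}
\theta_\ell:=\inf\{t:|X_t-x|=\ell\text{ or }s_t=\ell^2\},\qquad S_\ell:=S\cap\{\theta_\ell=\infty\},\\
\sigma_b:=\inf\{t:|Y_t-y|=b\},\qquad R:=\sup_t|Y_t-y| .
\end{gather*}
For $t<\theta_\ell$, start a Brownian motion from $X_t$ at time $s_t$, and run it until it leaves the cylinder $[0,\ell^2)\times B(x,\ell)$. Let $\Pi^\ell_tf$ be the integral of $f(\cdot,Y_t)$ against the law of its final position. For $t\ge\theta_\ell$, put $\Pi^\ell_tf=f(Z_t)$.

If $f$ is nonnegative and multiply superharmonic, then $\Pi^\ell f$ is a supermartingale, and $\Pi^\ell f\le\Pi^{\ell/2}f\le f(Z)$. If $f$ is also harmonic in the second variable on $B(y,b)$, then $\Pi^\ell f$ is a martingale up to $\theta_\ell\wedge\sigma_b$. Since $h(Z)$ is a martingale,
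\[
D^\ell:=h(Z)-\Pi^\ell h\quad\text{is a nonnegative submartingale, and }D^\ell_\infty\le\1_{S_\ell}.
\]
Put $e_\ell(b)=\E[D^\ell_{\sigma_b};\sigma_b<\infty]$. For $b\le b'$ we then have
\begin{equation}\label{flow}
e_\ell(b)\le e_\ell(b')+\Q(S_\ell,\ b\le R<b'),\qquad e_\ell(b)\le\Q(S_\ell,\ R\ge b).
\end{equation}
Let $\bar e_\ell(\rho)$ be the mean of $e_\ell$ over $[\rho,2\rho]$, with $\bar e_\ell(0)=e_\ell(0)=D_0^\ell$. Our basic quantity is
\[
\mu_\ell:=\sup\{\bar e_\ell(\rho):\ \rho\in\D\cup\{0\}\}.
\]
Let $\Gamma_\ell$ be the occupation density of a Brownian motion started at $x$ and killed on leaving the cylinder. Then $D_0^\ell=(h-\hat h)(z)+\int\Gamma_\ell\,d\nu_y$, so that
\begin{equation}\label{basic}
N_{\ell/2}(z)\le C\mu_\ell,\qquad (h-\hat h)(z)\le\mu_\ell\le\Q(S_\ell).
\end{equation}

The first lemma says that, with probability of order $\mu_\ell$, a mass of order $\mu_\ell$ is visible from the terminal point. This is where the restriction to two factors matters. On $S$, put
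\[
\beta:=\min\{\tfrac12,\ 6\sup_t|Y_t-Y_\infty|\},\qquad W_\ell:=(M_{2\ell,\beta}\hat h-M_{4\ell,\beta}\hat h)(Z_\infty)\ge0 .
\]

\begin{lem}\label{visible}
If $\mu_\ell>0$ and $\mu_{\ell/2}\le2^{-1/4}\mu_\ell$, then $\mu_\ell\le C\,\Q(S_\ell,\ \mu_\ell\le CW_\ell)$.
\end{lem}

\begin{proof}
Put $\e=(1-2^{-1/4})/4$. Call $\rho\in\D\cup\{0\}$ \emph{good} if $\bar e_\ell(\rho)\ge(1-3\e)\mu_\ell$. Let $A$ be the event that $S_\ell$ occurs and some good $\rho$ satisfies either $\rho\le R\le4\rho$ or $\rho=\ell_0\le R$.

\emph{Step 1.} We show that $\Q(A)\ge\e\mu_\ell$. Suppose first that $\bar e_\ell(\rho_1)\ge(1-2\e)\mu_\ell$ for some $\rho_1\in\D$. Let $\rho_2\in\D$ be maximal such that all elements of $\D\cap[\rho_1,\rho_2]$ are good. If $\rho_2=\ell_0$, then $A\supset S_\ell\cap\{R\ge\rho_1\}$, and the second inequality in \eqref{flow} applies. Otherwise $2\rho_2$ is not good, and the first inequality gives
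\[
\Q(A)\ge\Q(S_\ell,\ \rho_1\le R<4\rho_2)\ge\bar e_\ell(\rho_1)-\bar e_\ell(2\rho_2)\ge\e\mu_\ell .
\]
If there is no such $\rho_1$, then $\mu_\ell=e_\ell(0)$ and $0$ is good. By \eqref{flow}, $\Q(S_\ell,R<2\rho)\ge2\e\mu_\ell$ for all $\rho\in\D$. Hence $\Q(A)\ge\Q(S_\ell,R=0)\ge2\e\mu_\ell$.

\emph{Step 2.} We show that $\mu_\ell\le CW_\ell$ on $A$. For $0<b\le2\ell_0$, let $h^b$ be the Poisson modification of $h$ in the second variable on $B(y,b)$, and put $h^0=h$. The process $\Pi^{\ell/2}h^b-\Pi^\ell h^b$ is a nonnegative supermartingale up to $\theta_\ell\wedge\sigma_b$. At time $\sigma_b$ it equals $D^\ell-D^{\ell/2}$, which vanishes after $\theta_\ell$. Moreover $0\le\Gamma_\ell-\Gamma_{\ell/2}\le C\ell^{2-d}\1_{B(x,\ell)}$. Indeed, the exit law of the smaller cylinder consists of a uniform measure on a sphere and a density bounded by $C\ell^{-d}$. Therefore
\[
e_\ell(b)-e_{\ell/2}(b)\le\Pi_0^{\ell/2}h^b-\Pi_0^\ell h^b\le C\cdot\big(\text{mean of }N_\ell(x,\cdot)\text{ over }\partial B(y,b)\big).
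\]
For a good $\rho$ we have $\bar e_\ell(\rho)-\bar e_{\ell/2}(\rho)\ge\e\mu_\ell$. So $\mu_\ell$ is at most $C$ times the mean of $N_\ell(x,\cdot)$ over $B(y,2\rho)$.

On $A$, take $\rho$ as in the definition of $A$. Since $R/2\le\sup_t|Y_t-Y_\infty|\le2R$, and $z,Z_\infty\in U_*$, we have $B(y,2\rho)\subset B(Y_\infty,\beta)$ and $\beta\le C\rho$. Also $B(x,\ell)\subset B(X_\infty,2\ell)$. Thus $\mu_\ell$ is at most $C$ times the mean of $N_{2\ell}(X_\infty,\cdot)$ over $B(Y_\infty,\beta)$. Finally, the Riesz representation gives $N_{2\ell}\le C(M_{2\ell,0}\hat h-M_{4\ell,0}\hat h)$.
\end{proof}

The second lemma limits the time spent near masses of much smaller scale. Put $c_1=1/(24d)$.

\begin{lem}\label{occupation}
For $a\le\ell/16$, with $\Q$-probability at least $1/2$,
\[
\int\1_{\{h(Z_t)\ge1/4,\ s_t\le c_1\ell^2\}}\,a^{-2}N_a(Z_t)\,ds_t\le C\mu_\ell .
\]
\end{lem}

\begin{proof}
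\emph{Step 1.} Let $h_a$ be the convolution of $h$ in $x$ with a radial mollifier supported in $B(0,2a)$ and bounded below by $a^{-d}/C$ on $B(0,a)$. Then $h_a(Z)+C^{-1}\int a^{-2}N_a(Z)\,ds$ is a supermartingale up to $\theta_{\ell/2}$, and $h_a(z)\le h(z)$.

Up to this time we also have $(h-h_a)(Z)\le CD^\ell$. Indeed, both $(h-h_a)(Z)$ and $D^\ell$ equal $(h-\hat h)(Z)$ plus the integral of a kernel against $\nu_Y$. The first kernel is at most the Green function of $B(X,\ell/8)$ with pole $X$. The second is at least the occupation density in a cylinder of radius $\ell/2$ and duration $\ell^2/4$ centred at $X$, which dominates a constant multiple of that Green function. Hence, for stopping times $\sigma\le\theta_{\ell/2}$,
\begin{equation}\label{comp}
\E\int_0^\sigma a^{-2}N_a(Z)\,ds\le C\,\E[(h-h_a)(Z_\sigma)]\le C\,\E D^\ell_\sigma .
\end{equation}
By Doob's inequality, $\theta_{\ell/2}$ occurs by clock time $c_1\ell^2$ with probability at most $1/6$. If $\mu_\ell\ge1/48$, the lemma follows from \eqref{comp} with $\sigma=\theta_{\ell/2}$ and Markov's inequality. So assume $\mu_\ell<1/48$.

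\emph{Step 2.} We find $b\ge0$ such that
\begin{equation}\label{b}
e_\ell(b)\le\mu_\ell,\qquad R\ge b\ \text{ on }S_\ell,\qquad \Pi^\ell_0h^b\le C\delta .
\end{equation}
Let $b_*=\inf\{|y'-y|:\ z'\in K,\ |x'-x|\le\ell\}$, so that $R\ge b_*$ on $S_\ell$. If $b_*\ge2\ell_0$, take $\rho=\ell_0$. Otherwise take $\rho\in\D\cup\{0\}$ with $2\rho\le b_*\le4\rho$. Some $b\in[\rho,2\rho]$ has the first two properties.

When $b_*\ge2\ell_0$, the third property follows from \eqref{barrier}. Otherwise let $z'\in K$ attain $b_*$. For a nonnegative superharmonic function, the mean over a small ball or sphere is at most $C$ times the infimum over the concentric ball eight times as large. Using this in each variable, and then \eqref{small}, we get $\Pi_0^\ell h^b\le CM_{\ell,b_*}\hat h(z')\le C\delta$.

\emph{Step 3.} By \eqref{b},
\[
\E[h(Z_{\sigma_b});\sigma_b<\infty]\le e_\ell(b)+\Pi_0^\ell h^b\le\mu_\ell+C\delta\le1/24
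\]
for small $\delta$. So the probability that $\sigma_b<\infty$ and $h(Z_t)\ge1/4$ for some $t\ge\sigma_b$ is at most $1/6$. For $\sigma=\sigma_b\wedge\theta_{\ell/2}$, \eqref{b} also gives $\E D^\ell_\sigma\le\E D^\ell_{\sigma_b}=e_\ell(b)\le\mu_\ell$. By \eqref{comp} and Markov's inequality, the integral up to $\sigma$ exceeds $C\mu_\ell$ with probability at most $1/6$. Outside the three exceptional events, the stated bound holds.
\end{proof}

\subsection{Quadratic variation of the Snell envelope}\label{qv}

Fix $z_0$ in the support of $\pi$, with $y_0\notin\Sigma$ and $x_0$ outside the corresponding polar subset of $U_1$. This excludes only a $\pi$-null set. Let $\P$ attain $h(z_0)$, let $H,\alpha,\alpha'$ be as in Lemma \ref{snell}, and put
\[
\T:=\{t:\ H_t\ge1/4,\ Z_t\notin O\}.
\]
For $t\in\T$ we have $Z_t\in U_*\setminus O$ and $Y_t\notin\Sigma$. Let $\P_t$ be a progressively measurable version of the conditional law given $\mathcal F_t$. Since $H$ is a martingale, the law of the future under $\P_t$ attains $h(Z_t)$. So Subsection \ref{onelaw} applies to it, for $ds\otimes d\P$-almost every point of $\T$. We write $\mu_\ell(t)$, $S_\ell(t)$, $\beta(t)$ and $W_\ell(t)$ for the resulting objects. The process $\mu_\ell$ is progressively measurable, and $\beta(t)$ is nonincreasing along each path.

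We denote by $|T|$ the $ds$-measure of a set of times. On $S_\ell(t)$ the remaining clock time is at most $\ell^2$, so \eqref{basic} gives $\E\int_\T\mu_\ell\,ds\le\ell^2$. Consequently,
\begin{equation}\label{vanish}
\mu_\ell(t)/\ell\to0\ \text{ as }\ell\to0,\qquad h(Z_t)=\hat h(Z_t),\qquad ds\otimes d\P\text{-a.e.\ on }\T .
\end{equation}

\begin{lem}\label{square}
Let $\eta>0$, and let $T_\ell\subset\T$ be progressively measurable sets. Put $T_{\ell,k}=T_\ell\cap\{2^{-k-1}<\mu_\ell\le2^{-k}\}$. Suppose that $|T_{\ell,k}\cap I|\le\eta\ell^2$ for all $\ell,k$ and all intervals $I$ with $|I|\le\ell^2$. Then
\[
\sum_{\ell\in\D}\ell^{-2}\,\E\int_{T_\ell}\mu_\ell^2\,ds\le C\sqrt\eta\,\delta\,H_0 .
\]
\end{lem}

\begin{proof}
Suppose $\mu_\ell(t)>0$. By \eqref{vanish}, there is a first $j\ge0$ such that $\ell'=2^{-j}\ell$ satisfies $\mu_{\ell'/2}\le2^{-1/4}\mu_{\ell'}$. For this $j$ we have $\mu_\ell\le2^{j/4}\mu_{\ell'}$. Lemma \ref{visible} then gives
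\[
\mu_\ell(t)\le C\sum_{j\ge0}2^{j/4}\,\P_t\big(A_{\ell,j}(t)\big),\qquad A_{\ell,j}(t):=S_{\ell'}(t)\cap\{\mu_\ell(t)\le C2^{j/4}W_{\ell'}(t)\}.
\]
So the sum to be estimated is at most
\begin{equation}\label{path}
C\,\E\Big[\1_S\sum_{j\ge0}2^{j/4}\sum_\ell\ell^{-2}\int_{T_\ell}\mu_\ell(t)\1_{A_{\ell,j}(t)}\,ds_t\Big].
\end{equation}
We bound the bracket path by path. Split the integral over the intervals
\[
J_{\ell,j,i}=\{t:\ 4^{-i-j-1}\ell^2<s_\infty-s_t\le4^{-i-j}\ell^2\},\qquad i\ge0 .
\]
Let $W^*_{\ell,j,i}$ be the supremum of $W_{\ell'}(t)$ over the times $t\in\T\cap J_{\ell,j,i}$ at which $S_{\ell'}(t)$ holds, or $0$ if there are none. Each $T_{\ell,k}$ meets $J_{\ell,j,i}$ in measure at most $\min\{\eta,4^{-i-j}\}\ell^2\le\sqrt\eta\,2^{-i-j}\ell^2$. Only the levels with $2^{-k}\le C2^{j/4}W^*_{\ell,j,i}$ contribute. Summing this geometric series in $k$, we bound \eqref{path} by
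\[
C\sqrt\eta\sum_{i,j\ge0}2^{-i-j/2}\,\E\Big[\1_S\sum_\ell W^*_{\ell,j,i}\Big].
\]
Since $\P(S)=H_0$, it remains to show that $\sum_\ell W^*_{\ell,j,i}\le\delta$ for fixed $i,j$.

Take finitely many scales $\ell_1>\dots>\ell_n$, and admissible times $t_p\in J_{\ell_p,j,i}$. These times increase with $p$, so the radii $\beta_p=\beta(t_p)$ are nonincreasing. Also $4\ell'_{p+1}\le2\ell'_p$. By the monotonicity of the means, the sum telescopes:
\[
\sum_{p=1}^n\big(M_{2\ell'_p,\beta_p}\hat h-M_{4\ell'_p,\beta_p}\hat h\big)(Z_\infty)\le M_{2\ell'_n,\beta_n}\hat h(Z_\infty).
\]
The right side is at most $\delta$ by \eqref{small}, applied with $z'=Z_\infty\in K$ and $z=Z_{t_n}\notin O$.
\end{proof}

The gradient involves a sum over scales, whereas Lemma \ref{square} controls a sum of squares. For a fixed Riesz measure this gap is closed by Wolff's inequality \cite{HW}. Lemma \ref{occupation} gives a substitute along the path.

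\begin{lem}\label{wolff}
Let $\Psi=\sum_{\ell\in\D}N_{\ell/2}/\ell$. Then $\E\int_\T\Psi(Z)^2\,ds\le C\delta H_0$.
\end{lem}

\begin{proof}
By \eqref{basic}, the left side is at most $C\sum_{n\ge1}I_n$, where
\[
I_n:=\sum_\ell\E\int_\T\frac{\mu_\ell}{\ell}\,\frac{N_a(Z)}{a}\,ds,\qquad a=2^{-n}\ell .
\]
Lemma \ref{square} with $T_\ell=\T$ and $\eta=1$, together with \eqref{basic}, gives
\begin{equation}\label{l2}
\sum_\ell\E\int_\T\Big(\frac{\mu_\ell^2}{\ell^2}+\frac{N_a(Z)^2}{a^2}\Big)ds\le C\delta H_0 .
\end{equation}
In particular $I_n\le C\delta H_0$. For $n\ge4$, put
\[
T_\ell=\{t\in\T:\ N_a(Z_t)/a>2^{-n/2}\mu_\ell(t)/\ell\}.
\]
The times outside $T_\ell$ contribute at most $C2^{-n/2}\delta H_0$ to $I_n$.

On $T_{\ell,k}$ we have $a^{-2}N_a(Z)\ge2^{n/2}2^{-k-1}\ell^{-2}$. Put $\eta=C2^{-n/2}$. Call a time $t\in T_{\ell,k}$ \emph{sparse} if $T_{\ell,k}$ has measure at most $\eta\ell^2$ during the next $c_1\ell^2$ units of clock time. By Lemma \ref{occupation}, a time in $T_{\ell,k}$ is sparse with conditional probability at least $1/2$.

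Cut the clock into consecutive intervals $I$ of length $c_1\ell^2$. The sparse times in $I$ have measure at most $\min\{|T_{\ell,k}\cap I|,\eta\ell^2\}$. This equals $|T'_{\ell,k}\cap I|$, where $T'_{\ell,k}$ consists of the first $\eta\ell^2$ units of $T_{\ell,k}$ in each $I$. Hence $\E|T_{\ell,k}|\le2\,\E|T'_{\ell,k}|$. The sets $T'_\ell=\bigcup_kT'_{\ell,k}$ are progressively measurable, and they satisfy the hypothesis of Lemma \ref{square} with $C\eta$. Therefore
\[
\sum_\ell\ell^{-2}\,\E\int_{T_\ell}\mu_\ell^2\,ds\le8\sum_\ell\ell^{-2}\,\E\int_{T'_\ell}\mu_\ell^2\,ds\le C2^{-n/4}\delta H_0 .
\]
By the Cauchy--Schwarz inequality and \eqref{l2}, $I_n\le C2^{-n/8}\delta H_0$, which is summable in $n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{core}]
\emph{Step 1.} We show that $|\alpha|\le C(\Psi(Z)+\delta)$, $ds\otimes d\P$-a.e.\ on $\T$. Let $h_a$ be the mollification in $x$ used above. Multiply $\hat h(\cdot,y)$ by a cutoff that equals $1$ on $\{|x|\le1.5\cdot10^{-3}\}$ and is supported in $\{|x|\le2\cdot10^{-3}\}$. Write the product as a potential, and recall that $h\le\delta$ where the cutoff is not constant. For $z\in U_*$, $y\notin\Sigma$ and small $a$, this gives
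\[
|\nabla_xh_a(z)|\le C\int_{B(x,\ell_0/2)}|x-x'|^{1-d}\,\nu_y(dx')+C\delta\le C(\Psi(z)+\delta).
\]
Let $f$ be smooth and multiply superharmonic, with values in $[0,1]$. Then $H-f(Z)$ is a continuous submartingale. Apply It\^o's formula to a convex function whose first derivative lies in $[0,3\e]$ and whose second derivative equals $1$ on $[-\e,\e]$. Up to the exit time from any compact set on which $f$ is defined, we get
\[
\E\int\1_{\{|H-f(Z)|<\e\}}\,|\alpha-\nabla_xf(Z)|^2\,ds\le12\e .
\]
Approximate $h$ by smooth functions as before, and convolve these in $x$ with the mollifier defining $h_a$. The resulting functions $f$ and their gradients in $x$ converge pointwise to $h_a$ and $\nabla_xh_a$. By \eqref{vanish}, $h_a(Z)\to\hat h(Z)=H$ a.e.\ on $\T$ as $a\to0$. Fatou's lemma now gives
\[
\E\int_\T\big(|\alpha|-C\Psi(Z)-C\delta\big)_+^2\,ds\le12\e,
\]
and $\e$ is arbitrary.

\emph{Step 2.} The martingale $H$ reaches $1/4$ with probability at most $4H_0$, and the expected remaining lifetime is at most $1$. So $\E|\T|\le4H_0$. Step 1 and Lemma \ref{wolff} give $\E\int_\T|\alpha|^2ds\le C\delta H_0$. The same argument with the factors exchanged applies to $\alpha'$. Hence
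\[
\E\int_\T d\langle H\rangle\le C\delta H_0 .
\]
Let $\tau$ be the entrance time of $Z$ into $O$. Since $H_0\le\delta<1/4$, It\^o's formula yields $\E(H_\tau-\frac14)_+^2\le C\delta H_0$. Now $H_\tau=0$ on $\{\tau=\infty\}$, and $v\le\frac12+(v-\frac14)_+^2$ for every real $v$. Therefore
\[
H_0=\E H_\tau\le\tfrac12\P(\tau<\infty)+C\delta H_0\le\tfrac12v_O(z_0)+C\delta H_0 .
\]
With $C\delta\le1/4$, this gives $h(z_0)\le\frac23v_O(z_0)$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{Av} V. Avanissian, Fonctions plurisousharmoniques et fonctions doublement sousharmoniques, \emph{Ann. Sci. \'Ecole Norm. Sup.} 78 (1961), 101--161.
\bibitem{BT} E. Bedford and B. A. Taylor, A new capacity for plurisubharmonic functions, \emph{Acta Math.} 149 (1982), 1--40.
\bibitem{Ca} H. Cartan, Th\'eorie du potentiel newtonien: \'energie, capacit\'e, suites de potentiels, \emph{Bull. Soc. Math. France} 73 (1945), 74--106.
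\bibitem{Di} S. Dinew, $m$-subharmonic and $m$-plurisubharmonic functions: on two problems of Sadullaev, arXiv:2004.06444.
\bibitem{Do} J. L. Doob, \emph{Classical Potential Theory and Its Probabilistic Counterpart}, Springer, 1984.
\bibitem{ETZ} I. Ekren, N. Touzi and J. Zhang, Optimal stopping under nonlinear expectation, \emph{Stochastic Process. Appl.} 124 (2014), 3277--3311.
\bibitem{Go} K. Gowrisankaran, Multiply superharmonic functions, \emph{Ann. Inst. Fourier} 25 (1975), no. 3--4, 235--244.
\bibitem{HL1} F. R. Harvey and H. B. Lawson, An introduction to potential theory in calibrated geometry, \emph{Amer. J. Math.} 131 (2009), 893--944.
\bibitem{HL2} F. R. Harvey and H. B. Lawson, Removable singularities for nonlinear subequations, arXiv:1303.0437.
\bibitem{HW} L. I. Hedberg and T. H. Wolff, Thin sets in nonlinear potential theory, \emph{Ann. Inst. Fourier} 33 (1983), no. 4, 161--187.
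\bibitem{Je} R. Jesuraj, Continuous functions on multipolar sets, \emph{Proc. Amer. Math. Soc.} 99 (1987), 331--339.
\bibitem{Jo} B. Josefson, On the equivalence between locally polar and globally polar sets for plurisubharmonic functions on $\C^n$, \emph{Ark. Mat.} 16 (1978), 109--115.
\bibitem{KN} S. Ko{\l}odziej and N. C. Nguyen, Complex Hessian measures with respect to a background Hermitian form, arXiv:2308.10405.
\bibitem{La} D. A. Labutin, Potential estimates for a class of fully nonlinear elliptic equations, \emph{Duke Math. J.} 111 (2002), 1--49.
\bibitem{Lu} H. C. Lu, A variational approach to complex Hessian equations in $\C^n$, arXiv:1301.6502.
\bibitem{RT} J. Rauch and M. Taylor, Potential and scattering theory on wildly perturbed domains, \emph{J. Funct. Anal.} 18 (1975), 27--59.
\bibitem{RY} D. Revuz and M. Yor, \emph{Continuous Martingales and Brownian Motion}, 3rd ed., Springer, 1999.
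\bibitem{Si} D. Singman, \emph{Exceptional Sets in a Product of Harmonic Spaces and Applications}, Ph.D. thesis, McGill University, 1980.
\bibitem{Wa} J. B. Walsh, Probability and a Dirichlet problem for multiply superharmonic functions, \emph{Ann. Inst. Fourier} 18 (1968), no. 2, 221--279.
\bibitem{Wi} J. Wiegerinck, Separately subharmonic functions need not be subharmonic, \emph{Proc. Amer. Math. Soc.} 104 (1988), 770--771.
\end{thebibliography}

\end{document}
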